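\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title{Scaling limits of the family tree for general decomposable branching processes and context-free grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The family tree of a Galton--Watson process with finitely many types is conditioned to have $n$ vertices. Nothing is assumed about which types can produce which. For critical processes that die out and have finite second moments we prove a local limit theorem for the total progeny. We also show that the tree, scaled by $n^{-1/2}$, converges to a bouquet of Brownian trees with Poisson--Dirichlet masses and random scale factors. If the offspring numbers are bounded, no other hypothesis is needed: we describe the scaling limits, along residue classes, of the derivation trees of every weighted context-free grammar. In particular, the height of such a tree is of order either $\sqrt n$ or $n$. The same is true of a uniform tree of bounded degree conditioned on any monadic second order property.
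\end{abstract}

\section{Introduction and main results}

Let particles of types $1,2,\dots,N$ reproduce independently, the ordered list of types of the children of a type $i$ particle being the word $\omega$ with probability $w_i(\omega)$. Denote by $T$ the family tree of one particle of type 1, by $|T|$ its number of vertices and by $H(T)$ its height. We study the tree $T_n$ distributed as $T$ given $|T|=n$. Thus, for typed plane trees $t$ with $n$ vertices and root of type 1,
\begin{equation}
\PP(T_n=t)\ \text{ is proportional to }\ w(t)=\prod_{v\in t}w_{i(v)}(\omega(v)),\label{weights}
\end{equation}
where $i(v)$ is the type of $v$ and $\omega(v)$ lists the types of its children. Formula (\ref{weights}) makes sense for nonnegative weights that are not probabilities. If finitely many weights are nonzero, $T_n$ is a random derivation tree of a weighted context-free grammar.

For a single-type critical process with finite variance, $n^{-1/2}T_n$ converges to the Brownian tree \cite{Ald}. This was extended, under various conditionings, to indecomposable processes in \cite{Mie}, \cite{HS} and \cite{ABST}. The last paper assumes exponential moments and allows subcritical types below one critical class. It also points out that the conclusion fails when there is a second critical class.

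Population sizes in decomposable critical processes were studied in \cite{FN}, \cite{FN2}, \cite{Sug}, \cite{VD} and \cite{Af}. Vatutin \cite{Vat} found the macroscopic and microscopic structure of the reduced tree, given survival, for a chain of $N$ critical types; see \cite{SV} for two types with infinite variance. Closest to our subject is the work of Stufler \cite{Stu}. He obtained Poisson--Dirichlet bouquets of Brownian and stable trees as limits of Kemp's multidimensional trees and other supertrees, in which a tree of the next level is attached to each vertex. For arbitrary grammars, Banderier and Drmota \cite{BD} proved that the exponents in the asymptotic number of trees are dyadic. To our knowledge, the shape of the trees has not been determined either for general decomposable processes or for general grammars. We solve both problems here.

Write $i\to j$ if $j$ occurs in a word $\omega$ with $w_i(\omega)>0$. The strongly connected components of this graph are called \emph{classes}. For a branching process with mean matrix $(m_{ij})$, a class is \emph{critical} if its diagonal block has spectral radius one. The \emph{depth} $d(i)$ is the largest number of critical classes met by a path starting at $i$.

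\textbf{Hypothesis B.} Each $w_i$ is a probability distribution, the number of children of a particle has a finite second moment, and the process dies out almost surely, whatever the initial type.

We now construct the limiting trees. Let $\mathcal T$ be the Brownian tree coded by the standard Brownian excursion. Fix $\theta>-1/2$, $h\ge0$ and the law of a random probability measure $K$ carried by a nonrandom finite subset of $(0,\infty)$. Take the following independent ingredients.

1) A variable $L>0$ such that $L^2/4$ has the Gamma$(\theta+1/2)$ distribution and, given $L$, the jumps $P_1,P_2,\dots$ on $[0,L]$ of a subordinator with Laplace exponent $\sqrt\lambda$, conditioned to have sum one. Ranked, these jumps have the Poisson--Dirichlet law PD$(1/2,\theta)$ \cite[Chapter 4]{Pit}.

2) The measure $K$ and, given $K$, independent variables $\varkappa_1,\varkappa_2,\dots$ with law $K$.

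3) Independent copies $\mathcal T_1,\mathcal T_2,\dots$ of $\mathcal T$.

Multiply the distances in $\mathcal T_k$ by $\varkappa_k\sqrt{P_k}$ and its mass by $P_k$. Attach the roots of these trees to independent uniform points of a segment of length $hL$, whose ends are called the root and the exit. For $h=0$ the result is the \emph{bouquet} $\mathcal B(\theta,K)$. For $h>0$, $\theta=1/2$ and nonrandom $K$ it is the \emph{stem} $\mathcal S(K,h)$. By $\mathcal B(-1/2,K)$ we mean the single tree $\varkappa_1\mathcal T_1$.

For a finite tree $t$, the symbol $ct$ stands for $t$ with edges of length $c$ and the uniform probability measure. The symbol $\Longrightarrow$ denotes convergence in distribution, for trees in the pointed Gromov--Hausdorff--Prokhorov topology \cite{ADH}.

\begin{theorem}\label{T1}
Assume Hypothesis B. There exist an integer $p\geq1$ and, for each residue $r$ modulo $p$ with $\PP(|T|\equiv r)>0$, an integer $d_r\ge0$ such that

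1) $\max_r d_r=d(1)$, and all $d_r$ equal $d(1)$ if type 1 belongs to a critical class;

2) if $d_r\ge1$ then, for some $C_r>0$ and $K_r$, as $n\to\infty$ with $n\equiv r\pmod p$,
\[
\PP(|T|=n)\sim C_r\,n^{-1-2^{-d_r}},\qquad n^{-1/2}T_n\Longrightarrow\mathcal B(-2^{-d_r},K_r);
\]

3) if $d_r=0$ then $\EE[|T|^2;|T|\equiv r]<\infty$.
\end{theorem}

\textbf{Remark 1.} If $d_r=0$, the tree $T$ given $|T|\equiv r$ is a subcritical Galton--Watson tree. Such a tree need not have a nontrivial scaling limit even for $N=1$ \cite{Kor}.

\textbf{Remark 2.} The law of $K_r$ is explicit, see (\ref{lawK}) and Section \ref{Smacro}. The bouquets of Brownian trees in \cite{Stu} correspond to a fixed point mass. In general $K_r$ is random. Take five types, each forming a critical class, with $1\to2\to4$ and $1\to3\to5$. Let the offspring laws of types 4 and 5 have span one and different variances. Then $K$ has two atoms, whose masses $\Theta$ and $1-\Theta$ satisfy, for some $q\in(0,1)$,
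\[
\EE\big(\lambda_4\Theta+\lambda_5(1-\Theta)\big)^{1/4}=\big(q\sqrt{\lambda_4}+(1-q)\sqrt{\lambda_5}\,\big)^{1/2}.
\]
No constant $\Theta$ satisfies this identity.

General grammars lead to further limits. A \emph{scheme} $\Sigma$ is a finite rooted tree with at least one edge, each edge $e$ having a label $\beta_e\in\{1,1/2,1/4,\dots\}$ and the parameters $K_e$, $h_e>0$ used below. Let $(D_e)$ have the Dirichlet distribution with parameters $(\beta_e)$. We define a random tree $\mathcal X(\Sigma)$ and an exponent $\chi(\Sigma)$.

If all $\beta_e\le1/2$, put $\chi(\Sigma)=1/2$. Replace each edge, independently, by $\mathcal S(K_e,h_e)$ if $\beta_e=1/2$ and by $\mathcal B(\beta_e,K_e)$ if $\beta_e<1/2$, with distances multiplied by $\sqrt{D_e}$ and mass by $D_e$. The root and the exit take the places of the two ends of the edge.

If some $\beta_e=1$, put $\chi(\Sigma)=1$. Replace each edge with $\beta_e=1$ by a segment of length $h_eD_e$ carrying the uniformly spread mass $D_e$. Contract each remaining edge to a point of mass $D_e$.

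\begin{theorem}\label{T2}
Let finitely many weights $w_i(\omega)$ be nonzero. There is an integer $p\geq1$ such that, for each residue $r$ modulo $p$ containing infinitely many sizes of trees of positive weight, $T_n$ is defined for all large $n\equiv r$, and along these $n$ one of the following holds:

1) $n^{-1/2}T_n\Longrightarrow\mathcal B(-2^{-d},K)$ for some $d\ge1$ and $K$;

2) there are disjoint sets of trees $\mathcal A_1,\dots,\mathcal A_q$, positive numbers $\pi_1,\dots,\pi_q$ with sum one, and schemes $\Sigma_1,\dots,\Sigma_q$ with the same sum of labels, such that $\PP(T_n\in\mathcal A_l)\to\pi_l$ and
\[
\mathcal L\big\{n^{-\chi(\Sigma_l)}T_n\,\big|\,T_n\in\mathcal A_l\big\}\Longrightarrow\mathcal L\{\mathcal X(\Sigma_l)\},\qquad l=1,\dots,q.
\]
Every $d$ in 1), and every finite rooted tree with labels $\beta_e$ in 2), occurs for suitable weights.
\end{theorem}

Theorem \ref{T2} applies to every multitype Galton--Watson process with bounded offspring, critical or not. It has the following consequence.

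\begin{corollary}\label{C3}
Let $T_n$ be as in Theorem \ref{T2}, or let it be uniform among the plane trees with $n$ vertices and degrees at most a fixed number that satisfy a fixed monadic second order sentence. Then $H(T_n)^{-1}T_n$ converges in distribution along residue classes modulo some $p$, and, with $n$ running over the possible sizes,
\[
\lim_{A\to\infty}\liminf_{n\to\infty}\PP\big(A^{-1}\sqrt n\le H(T_n)\le A\sqrt n\ \text{ or }\ H(T_n)\ge A^{-1}n\big)=1.
\]
\end{corollary}

\textbf{Remark 3.} The sentence may have exponentially small probability for the unconditioned tree. For permutation classes, a related dichotomy between linear and branching specifications was proved in \cite{BBF} under a connectivity assumption.

At the scale $\sqrt n$ all the types of depth greater than one are hidden in the root of the bouquet. Our last theorem resolves this point for the model of \cite{Vat}. In that model a type $i$ particle has children of types $j\ge i$ only, second moments are finite, $m_{ii}=1$, $m_{i,i+1}>0$, and the number $\eta_{ii}$ of its children of type $i$ has variance $2b_i>0$. Let $T_n^{(i)}$ be the subtree of $T_n$ formed by the types $1,\dots,i$, and let $V_i=|T^{(i)}_n|$.

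\begin{theorem}\label{T4}
In this model, let each $\eta_{ii}$ have span one. Then, as $n\to\infty$, jointly
\[
V_i^{-1/2}T_n^{(i)}\Longrightarrow\mathcal B_i\quad(1\le i\le N),\qquad
\frac{V_{i-1}}{\sqrt{V_i}}\Longrightarrow\frac{\sqrt{b_i}}{m_{i-1,i}}\,L_i\quad(2\le i\le N).
\]
Here $\mathcal B_i=\mathcal B(-2^{-i},\delta_{\sqrt{2/b_i}})$, $L_i$ is the variable $L$ in its construction, and the constructions for different $i$ are independent.
\end{theorem}

\textbf{Remark 4.} Hence $H(T_n^{(i)})$ is of order $H(T_n)^{2^{-(N-i)}}$. These are the scales at which the reduced process of \cite{Vat} changes its type.

Section \ref{Saux} collects auxiliary statements and Section \ref{Slim} the required properties of the limits. In Section \ref{Sterm} we treat the lowest critical classes. Section \ref{Score} studies the part of the tree between the root and these classes, and in Section \ref{Sfill} the two parts are put together. Theorems \ref{T1} and \ref{T4} are proved in Section \ref{S14}, and Theorem \ref{T2} with its corollary in Section \ref{S2}.

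\section{Auxiliary results\label{Saux}}

The letters $C,c$ denote positive constants which may change from line to line. For a vector, $|x|$ is the sum of the absolute values of its coordinates. The index in $\PP_i$, $\EE_i$ is the type of the root. Only trees of positive weight are considered, and types occurring in no finite tree with root of type 1 are discarded.

We use two elementary properties of the topology. Gluing finitely many spaces at distinguished points is a continuous operation. Removing subtrees of height at most $\delta$ and total mass at most $\varepsilon$ moves a tree by at most $\delta+\varepsilon$.

Assume Hypothesis B. Then no class is supercritical. For a critical class $\CC$ with mean matrix $M_\CC$, let $u,v$ be positive left and right eigenvectors with $\langle u,v\rangle=1$, and put
\[
b_\CC=\frac12\sum_{i,k,l\in\CC}u_i\,\partial_k\partial_lf_i(\mathbf 1)\,v_kv_l,
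\]
where $f_i$ is the offspring generating function. We have $b_\CC>0$, since otherwise each particle of $\CC$ would have exactly one child in $\CC$ and the process would survive. If the initial type has depth zero, the process is subcritical. In that case $\EE|T|^2<\infty$ and $H(T)$ has an exponential tail; for bounded offspring so does $|T|$.

We need the following results on single-type trees.

\begin{theorem}\label{Tknown}
Let $\xi\ge0$ be integer-valued, with mean 1 and variance $\sigma^2\in(0,\infty)$.

1) {\rm(\cite[Theorem 3]{BM})} Let $\tau_k$ be uniform among the plane trees with $k$ vertices and prescribed numbers of vertices of each outdegree. Suppose that the empirical law of the outdegrees and its second moment converge to those of $\xi$, and that the largest outdegree is $o(\sqrt k)$. Then the height process of $\tau_k$, with time scaled to $[0,1]$ and divided by $\sqrt k$, converges in distribution in $C[0,1]$ to $2/\sigma$ times the standard excursion.

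2) {\rm(\cite{ADJ})} The Galton--Watson tree $\tau$ with offspring $\xi$ satisfies $\PP(H(\tau)\ge y\mid|\tau|=k)\le Ce^{-cy^2/k}$.
\end{theorem}

An \emph{$(i,j)$-context} is a tree with root of type $i$ and a distinguished leaf of type $j$, the \emph{hole}, which counts neither in the weight nor in the size. The path from the root to the hole is the \emph{spine}. A type $i$ is \emph{recurrent} if there are $(i,i)$-contexts of positive size, and then $p_i$ denotes the greatest common divisor of their sizes. Call a type $i$ \emph{$p$-regular} if the sizes of all trees with root of type $i$ lie in one residue class $r_i$ modulo $p$ and, in case $i$ is recurrent, $p_i=p$.

Let $p$ be the least common multiple of all $p_i$. Give each vertex the \emph{refined type} $(i,r)$, where $i$ is its type and $r$ is the size of its subtree modulo $p$. The word $(j_1,r^1)\dots(j_k,r^k)$ receives the weight $w_i(j_1\dots j_k)$ for the parent $(i,r)$ if $1+\sum_l r^l\equiv r$, and weight zero otherwise. This changes neither the trees nor their weights.

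\begin{lemma}\label{Lreg}
All refined types are $p$-regular.
\end{lemma}

\textbf{Proof.} The contexts from $(i,r)$ to $(i,r)$ are exactly the $(i,i)$-contexts of size divisible by $p$. For recurrent $i$ the sizes of $(i,i)$-contexts form an additive semigroup. It contains all large multiples of $p_i$, hence all large multiples of $p$. The lemma is proved.

If the total weight $y_i$ of the trees with root of type $i$ is finite, the same holds for all types accessible from $i$. On these types the weights
\begin{equation}
y_j^{-1}\,w_j(j_1\dots j_k)\,y_{j_1}\cdots y_{j_k}\label{norm}
\end{equation}
define a branching process. Started from $i$, it gives a finite tree $t$ the probability $w(t)/y_i$, and so it dies out. In particular, under Hypothesis B the tree $T$ with refined types, given $|T|\equiv r$, is the family tree of a process that again satisfies Hypothesis B.

The next lemma extends Lemma 7 of \cite{Vat} from chains to arbitrary graphs of types. A type is \emph{sterile} if its particles have no children.

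\begin{lemma}\label{Lrad}
Assume Hypothesis B. Let $J$ be a set of sterile types and let $W=(W_j)_{j\in J}$ count the vertices of these types. If $J$ is accessible from $i$, let $e(i)$ be the largest number of critical classes on a path from $i$ to $J$. Then for $\lambda\in(0,\infty)^J$, as $\varepsilon\downarrow0$,
\[
F_i:=1-\EE_ie^{-\varepsilon\langle\lambda,W\rangle}\sim\varepsilon^{2^{-e(i)}}\Psi_i(\lambda).
\]
Here $\Psi_j=\lambda_j$ for $j\in J$. For $i$ in a class $\CC$ outside $J$,
\begin{align*}
\Psi_i&=\sum_{k\in\CC}\ \sum_{l\notin\CC:\,e(l)=e(i)}(I-M_\CC)^{-1}_{ik}\,m_{kl}\Psi_l&&\text{if $\CC$ is not critical,}\\
\Psi_i&=v_i\Big(b_\CC^{-1}\sum_{k\in\CC}\ \sum_{l\notin\CC:\,e(l)=e(i)-1}u_km_{kl}\Psi_l\Big)^{1/2}&&\text{if $\CC$ is critical.}
\end{align*}
The function $\Psi_i$ is positive, continuous and homogeneous of degree $2^{-e(i)}$.
\end{lemma}

\textbf{Proof.} All $F_i$ tend to zero, and $F_i=0$ if $J$ is not accessible from $i$. Suppose that the claim holds for the other classes accessible from $\CC$. Let $x=\max_{i\in\CC}F_i$, and let $y$ be the maximum of $F_l$ over the types $l\notin\CC$ of children of particles of $\CC$. For $i\in\CC$ the equation $F_i=1-f_i(\mathbf 1-F)$ gives
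\begin{equation}
F_i=\sum_lm_{il}F_l-\frac12\sum_{k,l}\partial_k\partial_lf_i(\mathbf 1)F_kF_l+o(x^2+y^2).\label{expand}
\end{equation}
If $\CC$ is not critical, $(I-M_\CC)^{-1}$ exists and has positive entries. Hence $x=O(y)$ and the quadratic terms are negligible.

Let $\CC$ be critical. Multiplying (\ref{expand}) by $u_i$ and summing we get
\begin{equation}
\sum_{i\in\CC}\sum_{l\notin\CC}u_im_{il}F_l=\frac12\sum_{i\in\CC}u_i\sum_{k,l}\partial_k\partial_lf_i(\mathbf 1)F_kF_l+o(x^2+y^2),\label{expand2}
\end{equation}
so that $y=O(x^2)$. Now (\ref{expand}) shows that $(I-M_\CC)F_\CC=O(x^2)$. Since 1 is a simple eigenvalue, $F_\CC=\langle u,F_\CC\rangle v+O(x^2)$. The right-hand side of (\ref{expand2}) is therefore equivalent to $b_\CC\langle u,F_\CC\rangle^2$. In both cases it remains to keep the types $l$ with the largest $e(l)$. The lemma is proved.

\begin{lemma}\label{Lthin}
Under Hypothesis B, for each $A\ge1$ there are $C,c$ such that $\PP(|T|\le Am,\ H(T)\ge m)\le Ce^{-cm}$ for all $m$.
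\end{lemma}

\textbf{Proof.} Choose an integer $g$ with $\max_i\PP_i(H(T)\ge g)\le1/(4A)$. On the event in question, the generations in some residue class modulo $g$ contain at most $Am/g$ vertices. At least $m/g-2$ of these have descendants $g$ generations later. For a fixed residue class, examine its vertices generation by generation, revealing $g$ generations of descendants each time. This bounds the probability by
\[
g\,\PP\big(\mathrm{Bin}(\lfloor Am/g\rfloor,1/(4A))\ge m/g-2\big)\le Ce^{-cm},
\]
as desired.

\section{Properties of the limiting trees\label{Slim}}

At time $\ell$ the subordinator with Laplace exponent $\sqrt\lambda$ has the density
\[
g_\ell(y)=\frac{\ell}{2\sqrt\pi}\,y^{-3/2}e^{-\ell^2/(4y)},\qquad y>0.
\]
Thus the density of $L$ is proportional to $\ell^{2\theta-1}g_\ell(1)$. We list the jumps in size-biased order. Given $L=\ell$, the vector $(P_1,\dots,P_k)$ then has the density
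\begin{equation}
\varphi_\ell(y_1,\dots,y_k)=\frac{g_\ell(1-y_1-\dots-y_k)}{g_\ell(1)}\prod_{l=1}^k\frac{\ell}{2\sqrt{\pi y_l}\,(1-y_1-\dots-y_{l-1})},\label{sb}
\end{equation}
see \cite[Chapter 4]{Pit}.

Fix positive numbers $\kappa_j$ indexed by a finite set $J$. For $x\in\mathbb R_+^J\setminus\{0\}$, let $\mathcal G(x,h)$ be the tree constructed in Section 1 with
\[
L=|x|,\qquad K=|x|^{-1}\sum_jx_j\delta_{\kappa_j}.
\]

\begin{lemma}\label{Llim}
The tree $\mathcal G(x,h)$ is almost surely compact. It is the limit, as $k\to\infty$, of the segment with the first $k$ trees attached. Its law is continuous in $x$.
\end{lemma}

\textbf{Proof.} The expected sum of the squared heights of the trees with indices greater than $k$ is at most $C\,\EE(1-P_1-\dots-P_k)$. This quantity decreases to zero, which gives the first two claims. By (\ref{sb}), it is continuous in $x$, and so is the law of the segment with $k$ trees. The third claim follows.

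\section{Convergence for terminal types\label{Sterm}}

A type is \emph{terminal} if it belongs to a critical class and has depth one. In Sections \ref{Sterm}--\ref{Sfill} we assume Hypothesis B, denote by $J$ the set of terminal types, and suppose that they are $p$-regular.

The reduction to one type in the next proof comes from \cite{Mie}, and its combination with Theorem \ref{Tknown} follows \cite{ABST}. We give the details because only second moments are available.

\begin{lemma}\label{Lterm}
For each $j\in J$ there are $a_j,\kappa_j>0$ such that, as $n\to\infty$ with $n\equiv r_j$,
\begin{equation}
\PP_j(|T|=n)\sim\frac{pa_j}{2\sqrt\pi}\,n^{-3/2},\label{loc}
\end{equation}
and $n^{-1/2}T\Longrightarrow\kappa_j\mathcal T$ under $\PP_j(\,\cdot\mid|T|=n)$. Moreover, for $\varepsilon,\delta\in(0,1)$,
\begin{equation}
\limsup_{n\to\infty}\sqrt n\,\PP_j\big(|T|\le\varepsilon n,\ H(T)\ge\delta\sqrt n\big)\le C\sqrt\varepsilon\,\delta^{-2}.\label{small}
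\end{equation}
\end{lemma}

\textbf{Proof.} Assign every vertex to its closest ancestor of type $j$, possibly itself. This cuts $T$ into independent identically distributed \emph{blocks}, which are the vertices of a single-type Galton--Watson tree $\tau$. Let $\zeta\ge1$ be the size of a block and $\xi$ its number of children in $\tau$. Removing $j$ makes its class subcritical. Hence $\zeta$ and $\xi$ have finite second moments, and the height of a block has an exponential tail.

Let $\varrho(k)$ be the expected number of child blocks rooted at height $k$ in a block. Summing over paths shows that $\varrho$ is the law of the return time to $j$ for the finite irreducible Markov chain with transition probabilities $m_{il}v_l/v_i$. So $\EE\xi=1$, and $\varrho$ has an exponential tail and a mean $\bar\varrho$. Put $\mu=\EE\zeta$ and $\sigma^2=\mathrm{Var}\,\xi$. Extinction implies $\sigma>0$.

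\textbf{Proof of (\ref{loc}).} Let $X_k$ be the sum of $k$ independent copies of $(\xi-1,\zeta)$. By the cycle lemma,
\[
\PP_j(|T|=n,\ |\tau|=k)=k^{-1}\PP(X_k=(-1,n)).
\]
Let $x_0$ be a possible value of $X_1$, and let $\Gamma$ be the lattice generated by the differences of the possible values. Call $(k,n)$ admissible if $(-1,n)\in kx_0+\Gamma$.

Suppose that $\Gamma$ has rank two. The admissible pairs form a coset of a subgroup of finite index in $\mathbb Z^2$. Thus $n$ ranges over one residue class modulo some $p'$, and for each such $n$ the admissible $k$ form an arithmetic progression whose step does not depend on $n$. If $X_k=(-1,n)$, then one of the two halves of the sum has its second coordinate at distance at least $|n-\mu k|/2$ from the mean. Chebyshev's inequality for this half and the local limit theorem for the other give
\[
\PP(X_k=(-1,n))\le C(n-\mu k)^{-2}.
\]
So the values $k\le n$ with $|n-\mu k|>A\sqrt n$ contribute at most $CA^{-1}n^{-3/2}+Cn^{-2}\log n$. For the remaining $k$ the local limit theorem yields a Riemann sum for a Gaussian integral. Therefore $\PP_j(|T|=n)\sim cn^{-3/2}$ on one residue class modulo $p'$, and this probability vanishes elsewhere.

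If $\Gamma$ has rank one, then $\zeta=\mu+b(\xi-1)$ for some $b$, so $n=\mu k-b$. The one-dimensional local limit theorem gives the same conclusion.

All sizes are congruent modulo $p$, so $p$ divides $p'$. Inserting a tree into a $(j,j)$-context gives a tree, so $p'$ divides $p_j=p$. This proves (\ref{loc}).

\textbf{Proof of convergence.} By the above we may also condition on $|\tau|=k$, where $(k,n)$ is admissible and $|n-\mu k|\le A\sqrt n$. The blocks in depth-first order are then a cyclic shift of $k$ independent blocks conditioned on $X_k=(-1,n)$. By the local limit theorem, this conditioning multiplies the probability of any event determined by one half of the blocks by at most a constant. Apply the law of large numbers to each half. We find that the outdegrees of $\tau$ satisfy, in probability, the assumptions of Theorem \ref{Tknown}, and that the block sizes satisfy
\[
\max_{l\le k}|\zeta_1+\dots+\zeta_l-\mu l|=o(k)
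\]
in probability. These properties are preserved by cyclic shifts. Given the numbers of vertices of each outdegree, $\tau$ is uniform. Hence $\tau$, with edges of length $\bar\varrho/\sqrt n$ and masses $\zeta_l/n$, converges to $\kappa_j\mathcal T$, where
\[
\kappa_j=2\bar\varrho/(\sigma\sqrt\mu).
\]

It remains to compare $\tau$ with $T$. Under $\PP_j$, the expected number of blocks of generation $g$ in $\tau$ rooted at height $y$ in $T$ is $\varrho^{*g}(y)$. Fix $\eta>0$. By the exponential Chebyshev inequality, the following holds outside an event of probability $O(ne^{-c\sqrt n})$. Every block of generation $g\le n$ is rooted at a height within $\eta\max(g,\sqrt n)$ of $\bar\varrho g$, and each of the first $n$ blocks has height at most $\eta\sqrt n$. When this holds and $|T|\le n$, the distance between two vertices differs from $\bar\varrho$ times the distance between their blocks by at most $C\eta\max(H(\tau),\sqrt n)$. The exceptional probability is $o(n^{-3/2})$ and $\eta$ is arbitrary, so the convergence follows.

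\textbf{Proof of (\ref{small}).} Take $\eta$ small compared with $\delta$. By the same comparison and point 2) of Theorem \ref{Tknown}, the probability is at most
\[
o(n^{-1/2})+\PP\big(|\tau|\le\varepsilon n,\ H(\tau)\ge c\delta\sqrt n\big)\le o(n^{-1/2})+C\sum_{k\le\varepsilon n}k^{-3/2}\frac{k}{\delta^2n}.
\]
Lemma \ref{Lterm} is proved.

For $\zz\in\mathbb Z_+^J$, let $S_\zz$ be the total size of a forest of independent trees, $z_j$ of which have root of type $j$. Write $a\zz=(a_jz_j)_{j\in J}$. For one type, the second bound below is well known; compare \cite{Don}.

\begin{lemma}\label{Lforest}
For all $\zz\ne0$ and $y\ge1$,
\begin{equation}
\PP(S_\zz=y)\le C\min\big(|\zz|^{-2},\ |\zz|\,y^{-3/2}\big).\label{bounds}
\end{equation}
Uniformly for $\ell=|a\zz|/\sqrt n$ in a compact subset of $(0,\infty)$ and $y\equiv\sum_jz_jr_j \pmod p$,
\begin{equation}
n\,\PP(S_\zz=y)=p\,g_\ell(y/n)+o(1).\label{llt}
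\end{equation}
\end{lemma}

\textbf{Proof.} By (\ref{loc}), $|T|$ has span $p$ under $\PP_j$, and $1-\EE_je^{-\lambda|T|}\sim a_j\sqrt\lambda$ as $\lambda\downarrow0$. For trees of one type, (\ref{llt}) and the first bound follow from Gnedenko's local limit theorem \cite[\S50]{GK}. In general, apply this to the most numerous type, conditionally on the other trees. Along a subsequence on which $\zz/\sqrt n$ converges, the total size of the other trees divided by $n$ converges to a stable variable, possibly zero. Since $g_\ell$ is bounded and uniformly continuous and $g_\ell*g_{\ell'}=g_{\ell+\ell'}$, we obtain (\ref{llt}).

We show by induction on $|\zz|$ that $\PP(S_\zz=y)\le D|\zz|y^{-3/2}$ for a large constant $D$. With $\mathbf e_j$ denoting a unit vector,
\[
y\,\PP(S_\zz=y)=\sum_jz_j\sum_kk\,\PP_j(|T|=k)\,\PP(S_{\zz-\mathbf e_j}=y-k).
\]
Use (\ref{loc}) for all $k$ and the induction hypothesis for $k<y/2$. This gives
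\[
\PP(S_\zz=y)\le|\zz|y^{-3/2}\big(C_1+C_2D|\zz|y^{-1/2}\big),
\]
which suffices if $|\zz|\le\sqrt y/(2C_2)$ and $D\ge2C_1$. For larger $|\zz|$ the claim follows from the first bound. The lemma is proved.

\section{Structure of the core\label{Score}}

Delete from a tree all strict descendants of the vertices of terminal types. We call the result its \emph{core}, and the remaining vertices of terminal types \emph{slots}. Let $W=(W_j)_{j\in J}$ count the slots and let $V$ count the other vertices, a hole excepted. The core of $T$ is the family tree of the process in which the terminal types are made sterile. One recovers $T$ by \emph{filling} the slots with independent trees, and $|T|=V+S_W$.

Call $T$ a \emph{random context} if a certain sterile type, regarded as the hole, occurs in it exactly once almost surely. By independence, every vertex from whose type the hole is accessible then has exactly one hole in its subtree. Unless it is the hole, it has exactly one child with the same property. Since $b_\CC>0$ for critical classes, such types are not in critical classes. Thus the spine belongs to the core. Its length is the absorption time of a finite Markov chain and has an exponential tail.

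Let $d=d(1)$ and $\alpha=2^{-(d-1)}$. We treat two measures $\Pi$ on cores simultaneously.

\textbf{Case I.} Here $d\ge2$, $\Pi$ is the law of the core of $T$, and $\gamma=-\alpha$.

\textbf{Case II.} Here $d\ge1$, $T$ is a random context, and $\gamma=\alpha$. Concatenate $t$ independent copies of $T$, placing the root of each in the hole of the preceding one. Let $\Pi_t$ be the law of the core of the result, and let $\Pi=\sum_{t\ge1}\Pi_t$. This infinite measure is needed for Theorem \ref{T2}.

\begin{lemma}\label{LV}
There is $C$ such that for $k\ge1$ and $y\ge Ck$,
\[
\Pi(|W|\le k,\ V\ge y)\le
\begin{cases}
C(ky^{-2}+e^{-k})&\text{in Case I},\\
Ck(ky^{-2}+e^{-k})&\text{in Case II}.
\end{cases}
\]
In Case II, also $\Pi_t(|W|\le k)\le e^{-ct}$ for $t\ge Ck$.
\end{lemma}

\textbf{Proof.} Consider $t$ independent cores, with $t=1$ in Case I. Let $U\ge t$ be the number of their vertices that have positive depth and are not slots. We examine these vertices one at a time, starting from the roots. At each step choose, among those discovered and not yet examined, one whose type is closest to $J$ in the graph of types. Reveal its children, together with the whole subtrees of its children of depth zero.

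With probability bounded below, the chosen vertex has a child whose type is closer to $J$. Hence, as long as the exploration is not finished, the next $N$ steps reveal a slot with conditional probability at least some $\eta>0$. Consequently, for a large $C_0$ and $u\ge C_0k$,
\[
\PP(U\ge u,\ |W|\le k)\le\PP\big(\mathrm{Bin}(\lfloor u/N\rfloor,\eta)\le k\big)\le e^{-cu}\le e^{-k}.
\]
This gives the last assertion.

Each step contributes to $V$ the examined vertex and its subtrees of depth zero. The contributions have bounded conditional second moments. After subtracting conditional means, Chebyshev's inequality shows that the first $C_0k$ steps contribute at least $y\ge Ck$ with probability at most $Cky^{-2}$. So the bound of Case I holds uniformly in $t$. Summing it over $t\le C_0k$, and $e^{-ct}$ over larger $t$, completes the proof.

On a path meeting $d$ critical classes, the last of them and no earlier one is terminal. Hence Lemma \ref{Lrad} applies to the core of $T$ with $e(1)=d-1$. Put $\Psi(\lambda)=\Psi_1(a\lambda)$.

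\begin{lemma}\label{LW}
As $m\to\infty$, the measures $\nu_m=m^{-\gamma}\Pi(aW/m\in\cdot\,)$ converge vaguely on $\mathbb R^J_+\setminus\{0\}$ to a measure $\nu$. In the coordinates $\ell=|x|$ and $x/|x|$, the measure $\nu$ is the product of $c\,\ell^{\gamma-1}d\ell$ and the law of a random probability vector $\Theta$ with
\begin{equation}
\EE\langle\lambda,\Theta\rangle^{-\gamma}=
\begin{cases}
\Psi(\lambda)/\Psi(\mathbf 1)&\text{in Case I},\\
\Psi(\mathbf 1)/\Psi(\lambda)&\text{in Case II}.
\end{cases}\label{lawK}
\end{equation}
Moreover, $\Pi(k\le|W|\le2k)\le Ck^\gamma$ for $k\ge1$.
\end{lemma}

\textbf{Proof.} In Case I, by Lemma \ref{Lrad}, the Laplace transform of $(1-e^{-|x|})\nu_m(dx)$ converges to $\Psi(\lambda+\mathbf 1)-\Psi(\lambda)$ and its total mass to $\Psi(\mathbf 1)$. In Case II, summing a geometric series, we see that the Laplace transform of $e^{-|x|}\nu_m(dx)$ converges to $1/\Psi(\lambda+\mathbf 1)$. So these finite measures converge weakly on $\mathbb R_+^J$ to nonzero limits. The limits have no atom at zero, because the transforms vanish along $\lambda=s\mathbf 1$ as $s\to\infty$; recall that $\alpha<1$ in Case I.

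Thus $\nu$ exists, and
\[
\int(1-e^{-\langle\lambda,x\rangle})\,\nu(dx)=\Psi(\lambda)\qquad\text{or}\qquad\int e^{-\langle\lambda,x\rangle}\nu(dx)=1/\Psi(\lambda),
\]
respectively. By its definition $\nu$ is homogeneous of degree $\gamma$. This gives the product form, and integration in $\ell$ gives (\ref{lawK}). The last bound follows from the convergence and the finiteness of $\Pi(|W|\le k)$. The lemma is proved.

Differentiating (\ref{lawK}) at $\lambda=\mathbf 1$ gives all moments of $\Theta$. So (\ref{lawK}) determines the law of
\[
K=\sum_{j\in J}\Theta_j\delta_{\kappa_j}.
\]
If $\gamma=1$, then $\Psi$ is linear and $\Theta$ is nonrandom.

We next show that a core with many slots is close to a point if $\gamma<1$ and to a segment if $\gamma=1$. For $\gamma<1$ put $h=0$ and $\Delta=H/|W|$, where $H$ is the height of the core.

For $\gamma=1$, let $R$ be the length of the spine and $H'$ the largest distance from a vertex of the core to the spine. Let $W_j(y)$ count the slots of type $j$ whose last ancestor on the spine has height at most $yR$. Put $h=\EE R/\EE|aW|$, the expectations referring to one copy of $T$, and
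\[
\Delta=|W|^{-1}\Big(H'+\big|R-h|aW|\big|+\max_j\sup_{0\le y\le1}|W_j(y)-yW_j|\Big).
\]
In this case the core of $T$ is subcritical, so $0<h<\infty$.

\begin{lemma}\label{LD}
For $0<\varepsilon<A$ and $\delta>0$ we have $\Pi(\varepsilon m\le|W|\le Am,\ \Delta>\delta)=o(m^\gamma)$.
\end{lemma}

\textbf{Proof.} In Case I apply Lemma \ref{LV} on $\{V\ge CAm\}$ and Lemma \ref{Lthin} on its complement. For each $\eta>0$ we get
\begin{equation}
\PP(|W|\le Am,\ H\ge\eta m)=O(1/m),\label{coreH}
\end{equation}
and this is $o(m^\gamma)$.

Consider Case II with $\gamma\le1/2$. By Lemma \ref{Lrad},
\[
\Pi_t(|W|\le Am)\le e^A\big(\EE e^{-|W|/m}\big)^t\le e^A\exp(-ctm^{-\gamma}).
\]
So the values $t>m^{\gamma+1/8}$ contribute $o(1)$. Let $t\le m^{\gamma+1/8}$. If $H\ge2\eta m$, then one of the $t$ cores has height at least $\eta m$, or one of the $t$ spines has length at least $\eta m/t\ge\eta m^{3/8}$. Jointly with $|W|\le Am$, this has probability $O(t/m)$ by (\ref{coreH}). The sum over $t$ is $O(m^{2\gamma-3/4})=o(m^\gamma)$.

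If $\gamma=1$, the size of one core is integrable. The strong law of large numbers gives $\Pi_t(\Delta>\delta)\to0$ as $t\to\infty$. Hence the values $t\le CAm$ contribute $o(m)$, and the others are negligible by Lemma \ref{LV}. The lemma is proved.

\section{Convergence of filled cores\label{Sfill}}

We keep to Cases I and II. We assume in addition that all filled cores have sizes in one residue class modulo $p$, and let $n\to\infty$ in this class. Then $n-V\equiv\sum_jW_jr_j$ for every core, so (\ref{llt}) applies.

\begin{lemma}\label{Lfixed}
Consider a deterministic sequence of cores with $V=o(n)$, $\Delta\to0$ and $aW/\sqrt n\to x\ne0$. The filled core, conditioned to have size $n$ and scaled by $n^{-1/2}$, converges in distribution to $\mathcal G(x,h)$. In Case II the hole corresponds to the exit.
\end{lemma}

\textbf{Proof.} Put $n'=n-V$ and $\ell=|x|$. List the trees in the slots in size-biased order. The probability that the first $k$ have types $j_1,\dots,j_k$ and sizes $n_1,\dots,n_k$ equals
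\[
\frac{\PP(S_{W-\mathbf e_{j_1}-\dots-\mathbf e_{j_k}}=n'-n_1-\dots-n_k)}{\PP(S_W=n')}\prod_{l=1}^k\frac{(W_{j_l}-O(1))\,n_l\,\PP_{j_l}(|T|=n_l)}{n'-n_1-\dots-n_{l-1}}.
\]
By (\ref{loc}), (\ref{llt}) and (\ref{sb}), for $n_l\equiv r_{j_l}$ this is
\[
\Big(\frac pn\Big)^k\bigg(\varphi_\ell\Big(\frac{n_1}n,\dots,\frac{n_k}n\Big)\prod_{l=1}^k\frac{x_{j_l}}\ell+o(1)\bigg),
\]
locally uniformly in the open simplex. The limit is a probability density, so the types and the normalized sizes converge in distribution.

Given these data, the $k$ trees are independent size-conditioned trees, and they occupy uniformly chosen distinct slots of the right types. By Lemma \ref{Lterm} and the assumption $\Delta\to0$, the core with these $k$ trees converges to the segment of length $h\ell$ with the first $k$ trees of $\mathcal G(x,h)$.

It remains to control the other trees. For any $\varepsilon>0$ and large $k$, their total size is at most $\varepsilon n$ with probability close to one. The conditional probability that some tree has size at most $\varepsilon n$ and height at least $\delta\sqrt n$ does not exceed
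\[
\sum_jW_j\,\PP_j\big(|T|\le\varepsilon n,\ H(T)\ge\delta\sqrt n\big)\,\frac{\max_y\PP(S_{W-\mathbf e_j}=y)}{\PP(S_W=n')}.
\]
The ratio is bounded by Lemma \ref{Lforest}. By (\ref{small}) the upper limit of the sum is at most $C\sqrt\varepsilon\delta^{-2}$. Letting $\varepsilon\to0$ and then $\delta\to0$, and using Lemma \ref{Llim}, we complete the proof.

\begin{theorem}\label{Tfill}
In Cases I and II,
\[
Q_n:=\int\PP(S_W=n-V)\,d\Pi\sim Cn^{\gamma/2-1}.
\]
Restrict the measure of filled cores to size $n$ and divide it by $Q_n$. Under this law $aW/\sqrt n$ and the tree scaled by $n^{-1/2}$ converge jointly to $L\Theta$ and $\mathcal G(L\Theta,h)$, where $L$ corresponds to $\theta=\gamma/2$ and is independent of $\Theta$. Thus the limiting tree is $\mathcal B(\gamma/2,K)$ for $\gamma<1$ and $\mathcal S(K,h)$ for $\gamma=1$.
\end{theorem}

\textbf{Proof.} Put $y=n^{9/10}$ and recall that $-1/2\le\gamma\le1$. First consider the cores with $V\ge y$. The integrand is at most $C(1+|W|)^{-2}$. By Lemma \ref{LV}, the cores with $|W|\le2\log n$ contribute $O(y^{-2}\log^2n)$. Each dyadic range of $|W|$ between $2\log n$ and $y/C$ contributes $O(y^{-2})$. Larger values contribute $O(y^{\gamma-2})$ by Lemma \ref{LW}. The total is $o(n^{\gamma/2-1})$.

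Now let $V<y$ and put $\ell_n=|aW|/\sqrt n$. We use (\ref{bounds}) and sum over dyadic values of $k$. The cores with $\ell_n<\varepsilon$ contribute at most
\[
Cn^{-3/2}\sum_{k\le C\varepsilon\sqrt n}k^{1+\gamma}\le C\varepsilon^{1+\gamma}n^{\gamma/2-1},
\]
and those with $\ell_n>A$ at most
\[
C\sum_{k\ge cA\sqrt n}k^{\gamma-2}\le CA^{\gamma-2}n^{\gamma/2-1}.
\]
For the remaining cores, (\ref{llt}) gives uniformly
\begin{equation}
\PP(S_W=n-V)=\frac pn\big(g_{\ell_n}(1)+o(1)\big),\qquad\varepsilon\le\ell_n\le A,\quad V<y.\label{dens}
\end{equation}
By Lemmas \ref{LV} and \ref{LD}, the cores with $\varepsilon\le\ell_n\le A$ for which $V\ge y$ or $\Delta>\delta$ have $\Pi$-measure $o(n^{\gamma/2})$.

Apply Lemma \ref{LW} with $m=\sqrt n$, and then let $\varepsilon\to0$ and $A\to\infty$. We obtain
\[
n^{1-\gamma/2}Q_n\to pc\int_0^\infty\ell^{\gamma-1}g_\ell(1)\,d\ell\in(0,\infty).
\]
The same computation with a test function shows that $aW/\sqrt n\Longrightarrow L\Theta$ under the normalized law, while $V/n$ and $\Delta$ tend to zero in probability. Skorokhod's representation theorem and Lemma \ref{Lfixed} finish the proof.

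\section{Proofs of Theorems \ref{T1} and \ref{T4}\label{S14}}

\subsection{The macroscopic scale\label{Smacro}}

\textbf{Proof of Theorem \ref{T1}.} Pass to refined types and normalize the weights by (\ref{norm}). Let $d_r$ be the depth of the type $(1,r)$ in the resulting process. Point 3) is immediate.

\textbf{Proof of 1).} Give each vertex an additional child of a new sterile type. Lemma \ref{Lrad} shows that $1-\EE e^{-\varepsilon|T|}$ is of order $\varepsilon^{2^{-d(1)}}$. Given $|T|\equiv r$, it is of order $\varepsilon^{2^{-d_r}}$. Hence $\max_rd_r=d(1)$.

Let type 1 belong to a critical class $\CC$. As $b_\CC>0$, some tree has two vertices of type 1, neither descending from the other. Make one of them a hole and put an arbitrary tree with root of type 1 at the other. The context obtained has size divisible by $p_1$. So the sizes of all trees with root of type 1 are congruent modulo $p_1$. For any two possible residues $r,r'$ there is therefore a $(1,1)$-context of size congruent to $r-r'$ modulo $p$. Thus all the types $(1,r)$ are mutually accessible and have equal depths.

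\textbf{Proof of 2).} We work with the refined process started from $(1,r)$. If $d_r\ge2$, the claim is Case I of Theorem \ref{Tfill}, which applies by Lemma \ref{Lreg}.

If $d_r=1$, the core is subcritical. Hence $\EE|W|<\infty$ and $\PP(V\ge n/2)=O(n^{-2})$. Fix a core. By (\ref{loc}), the fillings of size $n$ in which two trees have more than $A$ vertices have probability $O(A^{-1/2}n^{-3/2})$. It follows that
\[
n^{3/2}\,\PP(S_W=n-V)\to\frac{p}{2\sqrt\pi}\sum_ja_jW_j,
\]
where the $j$th term comes from the fillings in which one tree of type $j$ contains all but a bounded number of vertices. On $\{V<n/2\}$ the left-hand side is at most $C|W|$ by (\ref{bounds}). Dominated convergence and Lemma \ref{Lterm} give the claim, with $K_r$ proportional to $\sum_ja_j\EE[W_j]\,\delta_{\kappa_j}$.

Theorem \ref{T1} is proved.

\subsection{The microscopic scales}

\textbf{Proof of Theorem \ref{T4}.} Hypothesis B holds, $d(1)=N$ and $J=\{N\}$. The type $N$ is 1-regular, with $a_N=b_N^{-1/2}$ and $\kappa_N=\sqrt{2/b_N}$. For $N=1$ the claim is contained in Lemma \ref{Lterm}. We proceed by induction and use Case I with $p=1$.

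The core without its slots is the family tree $T^{(N-1)}$ of the first $N-1$ types, and $V=V_{N-1}$. Give each of these $V$ vertices a child of a new sterile type $*$. Lemma \ref{Lrad}, applied to the pair $(V,W)$, yields
\[
\Psi_1(\lambda_*,\lambda_N)=c\,(\lambda_*+m_{N-1,N}\lambda_N)^{\alpha}.
\]
Put $\ell_n=a_NW/\sqrt n$ and $\ell_n'=a_Nm_{N-1,N}V/\sqrt n$. As in Lemma \ref{LW}, the measures $n^{\alpha/2}\Pi((\ell_n,\ell'_n)\in\cdot\,)$ converge weakly outside any ball around the origin. By the form of $\Psi_1$ the limit is carried by the diagonal.

So $\ell_n$ may be replaced by $\ell_n'$ in (\ref{dens}). More precisely, for a suitable constant $c$, the total variation distance between the law of the core of $T_n$ and the measure
\begin{equation}
c\,n^{\alpha/2}g_{\ell_n'}(1)\,1_{\{\varepsilon\le\ell_n'\le A\}}\,d\Pi\label{tilt}
\end{equation}
tends to zero when first $n\to\infty$ and then $\varepsilon\to0$, $A\to\infty$. The density in (\ref{tilt}) depends on $V$ only. Hence under (\ref{tilt}), given $V$, the tree $T^{(N-1)}$ is the size-conditioned tree of the process with $N-1$ types.

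Let $f$ be bounded and continuous, and put $\Phi(\ell)=\EE f(\mathcal G(\ell,0),\ell)$. By Lemmas \ref{Llim} and \ref{Lfixed}, the conditional expectation of $f(n^{-1/2}T_n,\ell_n')$ given the core equals $\Phi(\ell'_n)+o(1)$ in probability. Let $\psi$ be a bounded continuous function of the quantities in the theorem with $i\le N-1$. By the induction hypothesis, its conditional expectation given $V$ under (\ref{tilt}) tends, as $V\to\infty$, to the asserted limit $\bar\psi$. Since $\ell_n'\Longrightarrow L_N$ by Theorem \ref{Tfill},
\[
\EE\big[f(n^{-1/2}T_n,\ell_n')\,\psi\big]\to\bar\psi\,\EE\Phi(L_N).
\]
Theorem \ref{T4} is proved.

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C3}\label{S2}}

\textbf{Proof of Theorem \ref{T2}.} Pass to refined types, rename $(1,r)$ as 1, and discard the types that do not occur. All types are now $p$-regular. Let $Y_i(s)=\sum w(t)s^{|t|}$, the sum being over the trees with root of type $i$.

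There are finitely many nonzero weights and infinitely many trees, so $Y_1$ has a radius of convergence in $(0,\infty)$. Multiplying all weights by this radius does not change $T_n$ and makes the radius equal to one. Since there is a $(1,i)$-context for every $i$, all $Y_i(s)$ are finite for $s<1$. Call $i$ \emph{light} if $Y_i(1)<\infty$ and \emph{heavy} otherwise. Types accessible from a light type are light.

Suppose that type 1 is light. Then (\ref{norm}) defines a process with bounded offspring satisfying Hypothesis B. Its depth is positive, since otherwise $|T|$ would have an exponential moment and the radius would exceed one. The proof of point 2) of Theorem \ref{T1} gives alternative 1). From now on type 1 is heavy.

\textbf{Decomposition.} A \emph{loop} at $i$ is an $(i,i)$-context of positive size with no vertex of type $i$ in the interior of its spine. A \emph{chain} at $i$ is a concatenation of zero or more loops. Let $\Lambda_i(s)$ be the generating function of the weights of loops. A tree with root of type $i$ and a marked vertex of type $i$ is a chain followed by a tree. Therefore
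\[
\sum_{t\ge0}\Lambda_i(s)^t\,Y_i(s)\le sY_i'(s)<\infty,\qquad0<s<1,
\]
which implies $\Lambda_i(1)\le1$.

Let $i$ be heavy, with class $\CC$. We claim that a vertex of $\CC$ having a child in $\CC$ has no other heavy child. Otherwise take an $(i,i)$-context whose spine passes through this vertex and its child in $\CC$. One of its loops has a heavy vertex off the spine. Varying the subtree of that vertex gives $\Lambda_i(1)=\infty$, a contradiction.

Hence in a tree with root of type $i$ the vertices of $\CC$ form a path starting at the root. Cut this path at its last vertex of type $i$ and at its last vertex. The tree splits uniquely into

(a) a chain at $i$;

(b) an $(i,k)$-context, $k\in\CC$, whose spine does not return to $i$ (it is empty if $k=i$);

(c) a vertex of type $k$ whose children have types outside $\CC$;

(d) the subtrees of these children.

\noindent Once $k$ and the word in (c) are fixed, the pieces can be chosen freely. The contexts in (b) have finite total weight, because for $k\ne i$ a fixed $(k,i)$-context completes them to distinct loops.

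Apply this decomposition to the whole tree, then to the subtrees in (d) with heavy roots, and so on. Each step passes to lower classes, so the procedure stops after boundedly many steps. Recording the choices of $k$ and of the words, we partition the trees into finitely many \emph{patterns}. Within a pattern, a tree is a tuple of freely chosen pieces, whose sizes add and whose weights multiply.

The only pieces whose family has infinite total weight are the chains with $\Lambda_i(1)=1$. Call them \emph{long}, and the other pieces \emph{short}. Since type 1 is heavy, some pattern has a long piece.

\textbf{Short pieces.} Each family of pieces is the family of trees of a finite system of weights: add to each type a mark saying whether the vertex is on the spine, and make the hole a sterile type. For a short piece, (\ref{norm}) turns this system into a process satisfying Hypothesis B. By points 2) and 3) of Theorem \ref{T1}, the weight of the pieces of size $k$ is $o(1/k)$. Being summable and $o(1/k)$ is preserved by convolution. So the weight $\phi(k)$ of the tuples of short pieces of a pattern with total size $k$ satisfies
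\begin{equation}
0<\sum_k\phi(k)<\infty,\qquad\phi(k)=o(1/k).\label{short}
\end{equation}

\textbf{Long pieces.} If $\Lambda_i(1)=1$, the same device shows that the weights of loops form the law of a random context. Its terminal types are unmarked, hence $p$-regular. The sizes of loops have greatest common divisor $p$. Let $d$ be the depth of this random context and put $\beta=2^{-d}$. We claim that the weight of the chains of size $n$ satisfies
\begin{equation}
Q_n\sim Cn^{\beta-1},\qquad n\equiv0\pmod p.\label{long}
\end{equation}

For $d\ge1$ this is Case II of Theorem \ref{Tfill}. That theorem also shows that the chain of size $n$, scaled by $n^{-1/2}$, converges to a stem if $\beta=1/2$ and to $\mathcal B(\beta,K)$ if $\beta<1/2$.

For $d=0$ the size of a loop has a finite mean $\mu$, and $Q_n\to p/\mu$ by the renewal theorem. The chain of size $n$ is thus obtained from independent loops by conditioning on an event of probability bounded below. By the strong law of large numbers, after scaling by $n^{-1}$ it converges to a segment with uniform mass. The length of the segment is the mean length of the spine of a loop divided by $\mu$.

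\textbf{Gluing.} Consider a pattern having long pieces. Contracting its short pieces turns the long ones into the edges $e$ of a finite rooted tree. With the labels $\beta_e$ and the parameters just found, this is a scheme $\Sigma$. Put $\bar\beta=\sum_e\beta_e$.

By (\ref{long}) and approximation by Riemann sums, the tuples of long pieces of total size $n\equiv0$ have weight $\bar Q_n\sim Cn^{\bar\beta-1}$. Their sizes divided by $n$ converge to the Dirichlet vector $(D_e)$. The function $\phi$ is carried by the residue $r$, and by (\ref{short})
\[
\sum_{k>n/2}\phi(k)\bar Q_{n-k}=o(1/n)\,O(n^{\bar\beta}).
\]
Dominated convergence for $k\le n/2$ now shows that, for $n\equiv r$, the trees of size $n$ in the pattern have weight
\[
\sum_k\phi(k)\bar Q_{n-k}\sim C'n^{\bar\beta-1},\qquad C'>0.
\]
It also shows that the total size of the short pieces is bounded in probability.

Given their sizes, the long pieces are independent. Continuity of gluing gives $n^{-\chi(\Sigma)}T_n\Longrightarrow\mathcal X(\Sigma)$ conditionally on the pattern. Here, when $\chi(\Sigma)=1$, the chains with $\beta_e<1$ have diameters of order $\sqrt n$ and shrink to points.

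Patterns without long pieces have weight $o(1/n)$ and are negligible. Taking for $\mathcal A_1,\dots,\mathcal A_q$ the patterns with the largest $\bar\beta$, we obtain alternative 2).

\textbf{Examples.} Let the type $\mathsf A_0$ have the empty word and the word $\mathsf A_0$. For $d\ge1$ let $\mathsf A_d$ have the words $\mathsf A_{d-1}$ and $\mathsf A_{d-1}\mathsf A_d\mathsf A_d$. Give all these words weight $1/2$. Then $p=1$ and $\mathsf A_d$ has depth $d$, which realizes alternative 1).

Given a rooted tree with labels $\beta_e=2^{-d_e}$, add a type $e$ for each edge. It has two words of weight one: $e\mathsf A_{d_e}$, and the list of the edges that immediately follow $e$. The initial type has a single word, the list of the edges at the root. Again $p=1$. There is only one pattern, and its scheme has the prescribed shape and labels.

Theorem \ref{T2} is proved.

\textbf{Proof of Corollary \ref{C3}.} The height is a continuous functional, and it is almost surely positive and finite for every limit in Theorem \ref{T2}. This proves both claims for grammars.

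By \cite{TW} and \cite{Doner}, the plane trees of bounded degree satisfying a monadic second order sentence are exactly those accepted by some deterministic bottom-up finite automaton. Take its states as types and give weight one to each transition. Add an initial type having the words of all accepting states. Every accepted tree then has exactly one typing, of weight one. So (\ref{weights}) is the uniform distribution and Theorem \ref{T2} applies. The corollary is proved.

\begin{thebibliography}{99}

\bibitem{ADH} R. Abraham, J.-F. Delmas, P. Hoscheit, A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18 (2013), no. 14.

\bibitem{ABST} L. Addario-Berry, P. Beltran, B. Stufler, P. Th\'evenin, Scaling limits of multitype Bienaym\'e trees. arXiv:2507.23241.

\bibitem{ADJ} L. Addario-Berry, L. Devroye, S. Janson, Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees. \emph{Ann. Probab.} 41 (2013), 1072--1087.

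\bibitem{Af} V. I. Afanasyev, On a decomposable branching process with two types of particles. \emph{Proc. Steklov Inst. Math.} 294 (2016), 1--12.

\bibitem{Ald} D. Aldous, The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{BD} C. Banderier, M. Drmota, Formulae and asymptotics for coefficients of algebraic functions. \emph{Combin. Probab. Comput.} 24 (2015), 1--53.

\bibitem{BBF} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun, A. Pierrot, Scaling limits of permutation classes with a finite specification: a dichotomy. \emph{Adv. Math.} 405 (2022), 108513.

\bibitem{BM} N. Broutin, J.-F. Marckert, Asymptotics of trees with a prescribed degree sequence and applications. \emph{Random Structures Algorithms} 44 (2014), 290--316.

\bibitem{Doner} J. Doner, Tree acceptors and some of their applications. \emph{J. Comput. System Sci.} 4 (1970), 406--451.

\bibitem{Don} R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997), 451--465.

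\bibitem{FN} J. Foster, P. Ney, Decomposable critical multi-type branching processes. \emph{Sankhy\=a Ser. A} 38 (1976), 28--37.

\bibitem{FN2} J. Foster, P. Ney, Limit laws for decomposable critical branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978), 13--43.

\bibitem{GK} B. V. Gnedenko, A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{HS} B. Haas, R. Stephenson, Scaling limits of multi-type Markov branching trees. \emph{Probab. Theory Related Fields} 180 (2021), 727--797.

\bibitem{Kor} I. Kortchemski, Limit theorems for conditioned non-generic Galton--Watson trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 489--511.

\bibitem{Mie} G. Miermont, Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 1128--1161.

\bibitem{Pit} J. Pitman, \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

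\bibitem{SV} C. Smadi, V. A. Vatutin, Reduced two-type decomposable critical branching processes with possibly infinite variance. arXiv:1508.06653.

\bibitem{Stu} B. Stufler, Poisson--Dirichlet scaling limits of Kemp's supertrees. arXiv:2305.16456.

\bibitem{Sug} S. Sugitani, On the limit distributions of decomposable Galton--Watson processes with the Perron--Frobenius root 1. \emph{Osaka J. Math.} 18 (1981), 175--224.

\bibitem{TW} J. W. Thatcher, J. B. Wright, Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Systems Theory} 2 (1968), 57--81.

\bibitem{Vat} V. Vatutin, Macroscopic and microscopic structures of the family tree for decomposable critical branching processes. arXiv:1402.6819.

\bibitem{VD} V. Vatutin, E. Dyakonova, Decomposable branching processes having a fixed extinction moment. arXiv:1504.04997.

\end{thebibliography}

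\end{document}
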